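\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\pEIS}{\ensuremath{p\textsc{-Edge-Induced-Subgraph}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\par\medskip\noindent\textit{Claim #1.} }
\newenvironment{cproof}{\par\medskip\noindent\textit{Proof of the claim.} }{\hfill$\dashv$\par\medskip}

\title{\Large\bf Finding $k$-edge induced subgraphs in time $2^{O(\sqrt k)}\cdot n^{O(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds an induced subgraph with exactly $k$ edges, or reports that there is none, in time $2^{O(\sqrt k)}\cdot n^{O(1)}$. The previous algorithm, due to Lin and Chen~\cite{linche}, takes time at least triple exponential in $k$. Ours rests on a structure theorem for graphs without a $k$-edge induced subgraph, whose proof combines absorption, iterated rounding, and the bound of Kane and Tao~\cite{kantao} on additive energy in the discrete cube. We also show that the exponent $1/2$ of $k$ cannot be lowered unless, for some $\eps>0$, \textsc{3-Sat} with $\mu$ clauses is decidable in time $2^{O(\mu^{1-\eps})}$.
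\end{abstract}

\section{Introduction}

The numbers of edges in the induced subgraphs of a graph reflect its structure. For a clique they are triangular numbers, and for a complete bipartite graph they form a multiplication table~\cite{nst1}. For a Ramsey graph they include an initial interval of quadratic length. This was conjectured by Erd\H os and McKay and, after partial results in~\cite{aks,nst2,kwasud,lonplo}, proved by Kwan, Sah, Sauermann and Sawhney~\cite{ksss}. We study the corresponding algorithmic question for arbitrary graphs.

\begin{center}\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\pEIS}\\
\textit{Instance:}& An $n$-vertex graph $G$ and a natural number $k$.\\
\textit{Parameter:}& $k$.\\
\textit{Problem:}& Does some set of vertices induce exactly $k$ edges?
\end{tabular}}\end{center}

Lin and Chen~\cite{linche} proved that this problem is fixed-parameter tractable, which settled a question of Cai. Their algorithm uses Ramsey's Theorem and first-order model-checking. They point out that its running time is at least triple exponential in $k$, and they encourage the search for faster algorithms. We know of no later improvement.

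Our main result, Theorem~\ref{theo:main}, is that \emph{\pEIS\ can be solved deterministically in time $2^{O(\sqrt k)}\cdot n^{O(1)}$}. It comes with a description of the negative instances (Lemma~\ref{lem:main}). Suppose that $G$ has no isolated vertex, at least $k+k/\log^4k$ edges, and no $k$-edge induced subgraph. Then, after deleting $O(\sqrt k)$ vertices, either all cuts along some vertex ordering have rank $O(\sqrt k/\log k)$, or all components of the complement have $O(\sqrt k)$ vertices.

\subsection*{Our approach}
Both kinds of structure allow dynamic programming. So the task is to understand \emph{rich} graphs, which retain many different neighborhoods after any deletion of a large multiple of $\sqrt k$ vertices.

Suppose first that many vertices have pairwise very different neighborhoods. We then show that the answer is yes. This resembles the Erd\H os--McKay conjecture, but our graphs may have huge cliques and independent sets, so the theorem of~\cite{ksss} does not apply. The plan of coming close to $k$ and then exchanging vertices is taken from~\cite{nst2,kwasud,lonplo}. Diversity of vertices was used by Bukh and Sudakov~\cite{buksud}, and diversity of pairs of vertices by Kwan and Sudakov~\cite{kwasud}. Those papers analyze random vertex sets. We instead tune a \emph{fractional} vertex set until polylogarithmically many exchanges cover all scales, and then round it.

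Suppose next that many pairs of vertices have similar but distinct neighborhoods. From these pairs we build an \emph{absorber}, a small gadget that can correct any moderate error exactly. (The name is borrowed from the absorbing method~\cite{rrs}.) Once an absorber is present, a negative instance misses a whole interval of edge counts. We show that this forces the graph to be almost a clique, and we finish by a direct argument in the complement.

The constants in our proofs are enormous, and the algorithm is not a practical one.

\subsection*{A lower bound}
A 3-CNF formula with $\mu$ clauses can be encoded in an instance with $k=O(\mu^2)$. Hence time $2^{O(k^{1/2-\eps})}\cdot n^{O(1)}$ for our problem would give time $2^{O(\mu^{1-2\eps})}$ for \textsc{3-Sat}. Remark~\ref{rem:eth} relates this to the recently announced refutation of the Exponential Time Hypothesis~\cite{eth}, on which none of our results depends.

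\subsection*{Organization of our paper}
Section~\ref{sec:pre} contains notation and two tools. Section~\ref{sec:pos} gives three sufficient conditions for a positive answer, and Section~\ref{sec:rich} describes the rich negative instances. The structured cases are solved in Section~\ref{sec:dp}. The algorithm is assembled in Section~\ref{sec:alg}, and the lower bound is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

Logarithms are binary, and $[j]=\{1,\dots,j\}$. With the parameter $k$ we associate
\[
s:=\lceil\sqrt k\rceil,\qquad \ell:=\lceil\log k\rceil,\qquad
\sigma:=\min\Big\{j\;\Big|\;\binom j2\ge k\Big\}.
\]
Thus $\sigma=(\sqrt2+o(1))s$ and $0\le\binom\sigma2-k\le\sigma-2$. In statements involving these quantities, $k$ is assumed to be sufficiently large in terms of the constants that occur.

\subsection*{Graphs}
Graphs $G=(V,E)$ are finite and simple, with $n=|V|$ and $m=|E|$. We write $N(v)$ for the neighborhood of $v$, and $e(S)$ or $e_G(S)$ for the number of edges of $G[S]$. The graph $G$ \emph{avoids} $k$ if $e(S)\ne k$ for all $S\subseteq V$. A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them. Two vertices are \emph{twins} if no vertex distinguishes them. For $F\subseteq V$ let
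\[
\partial_F(u,v):=\big|(N(u)\triangle N(v))\setminus F\big|+\big||N(u)\cap F|-|N(v)\cap F|\big|,
\]
and let $\partial(u,v):=\partial_\emptyset(u,v)=|N(u)\triangle N(v)|$.

\subsection*{Edge polynomials}
Let $F,X\subseteq V$ be disjoint and let $A$ be the adjacency matrix of $G[X]$. For $x\in[0,1]^X$ put
\[
f(x)=f_{F,X}(x):=e(F)+\sum_{v\in X}|N(v)\cap F|\,x_v+\tfrac12x^TAx .
\]
We identify $S\subseteq X$ with its indicator vector $\one_S$, so that $f(S)=e(F\cup S)$, and we write $\one$ for $\one_X$. The partial derivatives satisfy $0\le\nabla_vf(x)\le\deg(v)$, and
\begin{equation}\label{eq:taylor}
f(x+z)=f(x)+\ip{\nabla f(x)}z+\tfrac12z^TAz .
\end{equation}

\subsection*{Rounding and additive energy}
The next lemma is the rounding method of Beck and Fiala~\cite{becfia}, with steps of mean zero as in~\cite{sri}.

\begin{lem}[\bf rounding]\label{lem:round}
Let $f=f_{F,X}$, where $|X|\le D$ and all vertices of $X$ have degree at most $D$. Let $x\in[0,1]^X$, $X_0\subseteq X$, and $a_1,\dots,a_q\in[-2,2]^X$ with $q\ge1$. There is a random vector $y$, equal to $x$ on $X_0$ and $\{0,1\}$-valued elsewhere, such that always
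\[
|f(y)-f(x)|\le7q^2D\qquad\text{and}\qquad|\ip{a_i}{y-x}|\le4q\quad(i\in[q]).
\]
Moreover, $\mathbb E\,\ip a{y-x}^2\le36q^2D$ for every fixed $a\in[-2,2]^X$.
\end{lem}

\begin{proof}
While there are $q+2$ fractional coordinates outside $X_0$, choose a nonzero direction supported on $q+2$ of them and orthogonal to $a_1,\dots,a_q$ and to the current gradient. The line in this direction meets the cube in a segment. Move to one of its ends, with probabilities that give the step mean zero. Some coordinate becomes integral, and by~\eqref{eq:taylor} $f$ changes by at most $(q+2)^2/2\le5q^2$.

At most $q+1\le2q$ fractional coordinates outside $X_0$ remain. Round them one by one, again with mean zero. This changes $f$ by at most $2qD$ and each $\ip{a_i}\cdot$ by at most $4q$. Over the whole process, $\ip a\cdot$ is a martingale with at most $D$ steps, each of size at most $6q$.
\end{proof}

\begin{theo}[{Kane and Tao~\cite[Theorem~7]{kantao}}]\label{theo:energy}
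For every $j$ and every $\mathcal A\subseteq\{0,1\}^j\subseteq\mathbb Z^j$, the equation $a_1+a_2=a_3+a_4$ has at most $|\mathcal A|^{\log6}$ solutions in $\mathcal A^4$.
\end{theo}

All we need about the exponent is that $\log 6<3$.

\section{Some positive instances}\label{sec:pos}

\subsection{Diverse graphs}

\begin{prop}[\bf many distant neighborhoods]\label{prop:diverse}
Fix an integer $a\ge1$, let $D$ be sufficiently large, and put $\lambda:=\lceil\log D\rceil^a$. Let $f=f_{F,X}$, where $|X|\le D$ and all vertices of $X$ have degree at most $D$. Let $k$ be an integer, and assume:
\begin{itemize}
\item[(D1)] $X$ contains at least $D/\lambda$ vertices such that $|(N(u)\triangle N(v))\cap X|\ge D/\lambda$ for any two of them.
\item[(D2)] $|f(p\one)-k|\le D$ for some $p\in[1/\lambda,1-1/\lambda]$.
\end{itemize}
Then $f(S)=k$ for some $S\subseteq X$.
\end{prop}

\begin{proof}
Put $L:=\lceil500\log\lambda\rceil=O(\log\log D)$ and $\theta:=2^{-\sqrt{\log D}}$. Then $\theta\cdot2^{O(L^2)}=o(1)$, so $\theta$ is smaller than every fixed power of $1/\lambda$. On the other hand, $\theta^{-O(L)}=D^{o(1)}$.

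Let $R$ consist of $\lfloor D/\lambda^6\rfloor$ of the vertices in (D1), and let $X':=X\setminus R$. Any two vertices of $R$ are distinguished by at least $D/(2\lambda)$ vertices of $X'$. All but at most one of the vertices in (D1) have at least $D/(2\lambda)$ neighbors in $X$, so
\begin{equation}\label{eq:dense}
e(X')\ge(D/\lambda-1)D/(4\lambda)-|R|D\ge D^2/(5\lambda^2).
\end{equation}
Let $x^0$ be $1/2$ on $R$ and $p$ on $X'$.

A \emph{switch} is a nonzero vector $b\in\{0,\pm1\}^X$, supported in $R$, with at most two entries of each sign. Thus $Ab\in[-2,2]^X$. Let $w_b$ be $Ab$ with the coordinates in $R$ set to zero. The \emph{value} of $b$ at $x$ is $\val_b(x):=\ip{\nabla f(x)}b$. We have
\begin{equation}\label{eq:val}
f(x+b/2)-f(x-b/2)=\val_b(x),\qquad\val_b(x+z)=\val_b(x)+\ip{Ab}z .
\end{equation}
We first construct $L$ switches whose values can be set exactly and independently of each other.

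\claim1 There are switches $b_i=\one_{\{u_i\}}-\one_{\{v_i\}}$, $i\in[L]$, with disjoint supports, and disjoint sets $T_i\subseteq X'$ of size at least $\theta D$, with the following properties, where $w_i:=w_{b_i}$ and $\val_i:=\val_{b_i}$.
\begin{itemize}
\item[(i)] $w_i$ is $1$ on $T_i$. For $j\ne i$, it is $0$ on $T_j$, and $b_i^TAb_j=0$.
\item[(ii)] $|\val_i(x^0)|\le D^{3/4}$ and $|\ip{w_i}\one|\le D^{3/4}$.
\end{itemize}

\begin{cproof}
We show by induction on $j$ that if $18^j$ vertices of $R$ have distinct neighborhoods in a set $W\subseteq X'$, then they contain $j$ disjoint pairs satisfying (i) for singletons $T_i=\{t_i\}\subseteq W$. The argument resembles the residual code construction of Griesmer~\cite{gri}. The case $j=0$ is trivial.

For $j\ge1$, choose $u_1,v_1$ so that the set $T\subseteq W$ of vertices distinguishing them is smallest. Name them so that some $t_1\in T$ is adjacent to $u_1$. By minimality, two of our vertices that agree on $W\setminus T$ differ on all of $T$, so no three agree on $W\setminus T$. Discard $u_1$ and $v_1$, and keep at least half of the rest with distinct neighborhoods in $W\setminus T$. Of these keep at least an eighth with the same adjacencies to $u_1,v_1,t_1$. As $(18^j-2)/16\ge18^{j-1}$, the induction hypothesis applies to the kept vertices and $W\setminus T$. The resulting pairs satisfy (i) together with $(u_1,v_1)$.

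By pigeonhole, $R$ contains $18^L$ vertices $u$ on which both $\nabla_uf(x^0)$ and $|N(u)\cap X'|$ vary by at most $D^{3/4}$. Apply the above to them repeatedly, starting with $W=X'$ and deleting $t_1,\dots,t_L$ from $W$ each time. This is possible at least $D/(2\lambda L)$ times. There are at most $18^{2L^2}$ sequences of pairs, so one of them occurs at least $\theta D$ times. Let $T_i$ collect the corresponding vertices $t_i$.
\end{cproof}

For $z$ supported in $X'$ define
\[
\pi(z):=z-\sum_{i\in[L]}\ip{w_i}z\,\one_{T_i}/|T_i| .
\]
By (i), moving in the direction $\pi(z)$ changes no $\val_i$. Let $z^*:=\pi(\one_{X'})$. By (ii), $\|z^*-\one_{X'}\|_\infty\le\theta$. If $\|x-x^0\|_\infty\le1/(2\lambda)$, then $x$ lies in the cube, and~\eqref{eq:dense} gives $\ip{\nabla f(x)}{z^*}\ge(1-\theta)e(X')/\lambda\ge D^2/\lambda^4$. Hence:
\begin{itemize}
\item[(R)] If $\|x-x^0\|_\infty\le1/(4\lambda)$ and $|f(x)-k|\le\eta D^2$ with $\eta\le3\lambda^{-6}$, then $f(x+tz^*)=k$ for some $t$ with $|t|\le\eta\lambda^4$.
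\end{itemize}
Call $x$ \emph{tuned} if it is $1/2$ on $R$, $f(x)=k$, and $\val_i(x)=2^{i-1}$ for all $i\in[L]$. The point
\[
x^0+\sum_{i\in[L]}\big(2^{i-1}-\val_i(x^0)\big)\one_{T_i}/|T_i|
\]
has the required values $\val_i$ and is within $\theta$ of $x^0$ in every coordinate. There $|f-k|\le D+|R|D+\theta D^2\le3\lambda^{-6}D^2$. So (R) gives a tuned point $x^1$ with $\|x^1-x^0\|_\infty\le7/\lambda^2$.

\claim2 For every $x\in[0,1]^X$ and every $R'\subseteq R$ with $|R'|\ge|R|/2$, there is a switch $b$ supported in $R'$ such that, for all $i\in[L]$,
\[
|\val_b(x)|\le1,\quad b^TAb_i=0,\quad|\ip{w_b}{w_i}|\le\theta^2D,\quad|\ip{w_b}{z^*}|\le\theta^2D,\quad\|w_b\|_2^2\ge D/\lambda^3 .
\]

\begin{cproof}
The expressions $\val_b(x)$, $b^TAb_i$, $\ip{w_b}{w_i}/(\theta^2D)$ and $\ip{w_b}{z^*}/(\theta^2D)$ are linear in $b$. Color each two-element set $\alpha\subseteq R'$ by their integer parts at $b=\one_\alpha$. There are at most $D\cdot\theta^{-O(L)}=D^{1+o(1)}$ colors and $D^{2-o(1)}$ sets. By Cauchy--Schwarz, at least $D^{3-o(1)}$ ordered pairs $(\alpha,\alpha')$ are monochromatic. For each of them $b:=\one_\alpha-\one_{\alpha'}$ satisfies the first four conditions.

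Call an arbitrary pair $(\alpha,\alpha')$ \emph{degenerate} if $A(\one_\alpha-\one_{\alpha'})$ has fewer than $D/\lambda^3$ nonzero entries in $X'$. It suffices to show that at most $4D^{\log6}$ pairs are degenerate. Put each vertex of $X'$ into a set $W$ independently with probability $\lambda^3/(2D)$. The vertices of $R$ have distinct neighborhoods in $W$ with probability at least $1-D^2\exp(-\lambda^2/4)\ge3/4$. The vector of a given degenerate pair vanishes on $W$ with probability at least $1/2$. So for some $W$ the neighborhoods are distinct and the vectors of at least a quarter of the degenerate pairs vanish. Now apply Theorem~\ref{theo:energy} to the vectors $\one_{N(u)\cap W}$, $u\in R$.
\end{cproof}

Only $\lambda^{O(1)}$ switches will be chosen in total. So whenever we use Claim~2, we take the new support disjoint from all earlier ones, including those of the $b_i$.

\claim3 Let $x$ be tuned with $\|x-x^0\|_\infty\le9/\lambda^2$. Let $h\in\{\lambda^{24},\lambda^{200}\}$ and $h\le\beta\le D/\lambda^2$. Then there are a tuned $x'$ with $\|x'-x\|_\infty\le\beta/D$, a number $\tau\le3\beta$, and a set $\mathcal B$ of at most $h$ new switches such that
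\[
|\mathcal B|\tau\ge\beta\sqrt h/\lambda^{11},
\]
and every $b\in\mathcal B$ satisfies $\tau\le\val_b(x')\le2\tau$ and $b^TAb_i=0$ for all $i\in[L]$.

\begin{cproof}
Take $h$ switches from Claim~2, negate each independently with probability $1/2$, and let $z:=\sum_bw_b$. Then $\mathbb E\|z\|_2^2\ge hD/\lambda^3$, and always $\|z\|_2^2\le4h^2D$. By Hoeffding's inequality, $\|z\|_\infty>\lambda\sqrt h$ has probability at most $2D\exp(-\lambda^2/8)$, so this event contributes $o(1)$ to the expectation. Fix signs with $\|z\|_\infty\le\lambda\sqrt h$ and $\|z\|_2^2\ge hD/(2\lambda^3)$. For $\hat z:=z/(\lambda\sqrt h)$ we get
\[
\|\hat z\|_\infty\le1,\qquad\sum_b\ip{w_b}{\hat z}\ge\sqrt h\,D/(2\lambda^4),\qquad\|\pi(\hat z)-\hat z\|_\infty\le h\theta\le1 .
\]
Let $\eta:=\beta/(\lambda^5D)\le\lambda^{-7}$. Then $|f(x+\eta\pi(\hat z))-k|\le2\eta D^2$. By (R), the point $x':=x+\eta\pi(\hat z)+tz^*$ is tuned for some $|t|\le2\eta\lambda^4$. We have $\|x'-x\|_\infty\le\eta\lambda^5=\beta/D$, and so $\val_b(x')\le1+2\beta\le3\beta$ for all $h$ switches. Since $h\le\beta$ and $\sqrt h\ge\lambda^{12}$,
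\[
\sum_b\val_b(x')\ge\frac{\beta\sqrt h}{2\lambda^9}-h-\beta\theta\lambda^{O(1)}\ge\frac{\beta\sqrt h}{3\lambda^9}+h .
\]
The values below $1$ contribute at most $h$. The others fall into at most $\lambda$ dyadic ranges $[\tau,2\tau]$. Take the range with the largest sum.
\end{cproof}

Apply Claim~3 to $x^1$ with $h=\lambda^{200}$ and $\beta_1=D/\lambda^2$, obtaining $\mathcal B_1$ and $\tau_1$. As long as $\tau_j>\lambda^{60}$, apply it to the current point with $h=\lambda^{24}$ and $\beta_{j+1}:=\tau_j/12\le\beta_j/4$, obtaining $\mathcal B_{j+1}$ and $\tau_{j+1}$. All points stay within $9/\lambda^2$ of $x^0$. The process ends after $J\le\lambda$ rounds at a tuned point $x$, and
\begin{equation}\label{eq:levels}
|\mathcal B_1|\tau_1\ge D\lambda^{87},\qquad|\mathcal B_{j+1}|\tau_{j+1}\ge6\tau_j\ \ (j<J),\qquad\tau_J\le\lambda^{60}.
\end{equation}
From $|\mathcal B|\le h$ we also get $\tau_1\ge D/\lambda^{113}$ and $\tau_j\ge\lambda^{36}$ for all $j$. The rounds after the $j$th change the value of a switch by at most $2\sum_{i>j}\beta_i\le2\tau_j/9$.

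Now apply Lemma~\ref{lem:round} to $x$. Let $X_0$ be the union of the supports of the $b_i$ and of the switches in $\mathcal B:=\bigcup_j\mathcal B_j$. As vectors take all $Ab_i$, all $\one_{T_i}$, and $Ab$ for $b\in\mathcal B\setminus\mathcal B_1$. Thus $q\le\lambda^{26}$. By Chebyshev's inequality, some outcome $y$ also satisfies $|\ip{Ab}{y-x}|\le D^{2/3}$ for all $b\in\mathcal B_1$.

Each $\val_i(y)$ is an integer. Indeed, the contributions of $u_i$ and $v_i$ cancel, and adding $b/2$ for every other switch $b$ makes all remaining coordinates integral without changing $\val_i$. Moreover $|\val_i(y)-2^{i-1}|\le4q$, and $y$ has more than $4q$ zeros and more than $4q$ ones in $T_i$. So flipping at most $4q$ coordinates in each $T_i$ restores all values $2^{i-1}$. After these at most $\lambda^{27}$ flips,
\[
\val_i(y)=2^{i-1},\qquad|f(y)-k|\le D\lambda^{53},\qquad\tau_j/2\le\val_b(y)\le3\tau_j\quad(b\in\mathcal B_j).
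\]

Let $\Sigma:=\sum_{b\in\mathcal B}\val_b(y)$. By~\eqref{eq:levels}, the target $k-f(y)+\Sigma/2$ lies in $[0,\Sigma]$. Go through $\mathcal B_1,\dots,\mathcal B_J$ in this order, and select a switch whenever the sum of the selected values would not exceed the target. The deficit is always at most $3\tau_J$ plus the total value of the unprocessed switches. Selecting a switch clearly preserves this. If $b\in\mathcal B_j$ is skipped, then the deficit is below $3\tau_j$, which for $j<J$ is at most the total value of $\mathcal B_{j+1}$. So the final deficit is at most $3\lambda^{60}$.

Obtain $y'$ from $y$ by adding $b/2$ for each selected $b$ and subtracting $b/2$ for every other $b\in\mathcal B$. By~\eqref{eq:taylor}, $|f(y')-k|\le3\lambda^{60}+2|\mathcal B|^2\le\lambda^{401}$. The vector $y'':=y'-\frac12\sum_ib_i$ is $\{0,1\}$-valued, and $f(y'')=f(y')-2^{L-1}+O(L)$. As $2^L\ge\lambda^{500}$, the integer $k-f(y'')$ lies between $0$ and $2^L-1$. By~\eqref{eq:val}, adding $b_i$ raises $f$ by exactly $2^{i-1}$, whichever other $b_j$ have been added. The binary expansion of $k-f(y'')$ thus gives the desired set.
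\end{proof}

\subsection{Absorbers}

\begin{defn}[\bf absorber]\label{def:absorber}
Let $F\subseteq V$ and let $d\ge1$ be an integer. A set $Y\subseteq V\setminus F$ is a \emph{$d$-absorber over $F$} if it has subsets $Y_0,\dots,Y_d$ such that
\[
e(F\cup Y_i\cup S)=e(F\cup Y_0\cup S)+i
\]
for all $i\in[d]$ and all $S\subseteq V\setminus(F\cup Y)$.
\end{defn}

Whenever an absorber is under consideration, we write $V':=V\setminus(F\cup Y)$ and $f:=f_{F\cup Y_0,V'}$. We call $S\subseteq V'$ \emph{deficient} if $f(S)<k$ and \emph{abundant} otherwise. If $G$ avoids $k$, then no $f(S)$ lies in $[k-d,k]$. Therefore:
\begin{itemize}
\item[(A)] If $G$ avoids $k$ and $|f(S)-f(S')|\le d$, then $S$ and $S'$ are both deficient or both abundant.
\end{itemize}

\begin{lem}[\bf absorber or twins]\label{lem:twins}
For every graph $G$, every $F\subseteq V$ and every integer $d\ge1$, there is a set $Y\subseteq V\setminus F$ with $|Y|\le60d\log(2d)$ such that
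\begin{itemize}
\item[(i)] either $Y$ is a $d$-absorber over $F$,
\item[(ii)] or any two vertices $u,v\notin F\cup Y$ with $\partial_F(u,v)\le d$ are twins in $G-(F\cup Y)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W_1:=V\setminus F$. In round $i$ choose $u_i,v_i\in W_i$ with $\partial_F(u_i,v_i)\le d$ that are not twins in $G[W_i]$. Let $T_i$ be the set of vertices of $W_i$ distinguishing them, so $1\le|T_i|\le d$, and put $W_{i+1}:=W_i\setminus(T_i\cup\{u_i,v_i\})$. Stop when no pair exists or when $\sum_i|T_i|\ge17d\log(2d)$. The set $Y$ of removed vertices has size at most $3\sum_i|T_i|\le60d\log(2d)$. If no pair exists, (ii) holds. Assume the other case.

Consider sets consisting of $F$, a subset of $V\setminus(F\cup Y)$, and, for each $i$, a subset $T_i'\subseteq T_i$ and exactly one of $u_i,v_i$. Let $g_i$ be the change in the number of edges when $v_i$ is replaced by $u_i$. No vertex of $W_{i+1}$ affects $g_i$. For $j<i$, neither $u_i$ nor $v_i$ distinguishes $u_j$ and $v_j$. Hence $g_i$ depends only on $T_1',\dots,T_i'$. Once $T_1',\dots,T_{i-1}'$ are fixed, the choice of $T_i'$ lets $g_i$ take every integer value in an interval of length $|T_i|$ inside $[-d,d]$. This interval contains a dyadic interval $I_i=[a2^j,(a+1)2^j]$, with integers $a$ and $j\ge0$, of length $|I_i|\ge|T_i|/4$.

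We fix the sets $T_i'$ in order, maintaining a number $\Lambda$, initially $0$. If no \emph{waiting} round has the interval $I_i$, let $g_i$ be the left end of $I_i$, and let round $i$ wait. Otherwise take the waiting round $i'$ with $I_{i'}=I_i$. It stops waiting and forms a \emph{couple} with $i$. Set
\[
g_i:=g_{i'}+\min\{|I_i|,\Lambda+1\},
\]
and add the \emph{increment} $g_i-g_{i'}$ to $\Lambda$. By induction, the subset sums of the increments are exactly $0,\dots,\Lambda$. Replacing $\{u_{i'},v_i\}$ by $\{v_{i'},u_i\}$ adds the increment of that couple to the number of edges, independently of all other couples. So (i) holds if finally $\Lambda\ge d$.

Suppose that $\Lambda<d$ at the end. The waiting rounds have distinct intervals, with at most $\log(2d)$ different lengths. So their total length is at most $2d\log(2d)$. The couples with increment $|I_i|$ have intervals of total length at most $2\Lambda<2d$. Every other couple doubles $\Lambda+1$, so there are at most $\log d$ of these, with intervals of total length at most $2d\log d$. Hence $\sum_i|T_i|\le4\sum_i|I_i|\le16d\log(2d)$, a contradiction.
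\end{proof}

Our first application concerns graphs with only slightly more than $k$ edges. Put $\gamma(d):=120d^2\ell$.

\begin{lem}[\bf matching of small degree]\label{lem:matching}
Let $d\le s/\ell^3$ be a power of two, and let $k+\gamma(d)\le m\le2k$. If $G$ has a matching of $6s$ edges all of whose ends have degree at most $d$, then $G$ has a $k$-edge induced subgraph.
\end{lem}

\begin{proof}
Call $W\subseteq V$ \emph{$j$-good} if $e(W)\ge k+\gamma(2^j)$ and $G[W]$ has a matching of $5s+j\lfloor s/\ell\rfloor$ edges whose ends have degree at most $2^j$ in $G[W]$. The set $V$ is $(\log d)$-good. Choose the least $j\ge0$ for which a $j$-good set exists, and then a minimal such set $W$. We may assume $W=V$ and $d=2^j$. Let $X$ be the set of ends of the matching, and let $F:=V\setminus X$. As $e(X)\le6sd<k$, the set $F$ is not empty. Choose $v\in F$ of degree at most $\sqrt{2m}\le2s$ in $G[F]$.

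Let $\mu$ be the number of edges of $G-v$ that meet $X$. Clearly $\mu\ge5s$. Also $\mu\ge4\gamma(d)$. For $j=0$ this follows from $\mu\ge5s$. For $j\ge1$, the choice of $j$ implies that more than $\lfloor s/\ell\rfloor$ vertices of $X$ have degree above $d/2$, whence $\mu\ge\lfloor s/\ell\rfloor d/4\ge4\gamma(d)$. By the minimality of $W$,
\[
e(F)\le e(V\setminus\{v\})-\mu+2s<k+\gamma(d)-\mu+2s\le k-\gamma(d).
\]

Apply Lemma~\ref{lem:twins} to $F$ and $2d$. The set $Y\subseteq X$ has at most $120d\ell=o(s)$ vertices and meets at most $\gamma(d)$ edges. All $u,u'\in X$ satisfy $\partial_F(u,u')\le2d$. The graph $G[X\setminus Y]$ is neither edgeless nor complete, so not all its vertices are twins. Hence $Y$ is a $2d$-absorber. The empty set is deficient, $X\setminus Y$ is abundant, and adding a vertex changes $f$ by at most $d$. By (A), $G$ does not avoid $k$.
\end{proof}

\subsection{Induced matchings in the complement}
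The complement of a perfect matching avoids about half of all numbers, however many vertices it has. The next lemma shows that a few large connected sets in the complement close these gaps.

\begin{lem}[\bf three connected sets]\label{lem:connected}
Let $c\ge10^5$ be an integer and let $H$ be the complement of $G$. Suppose that $H$ has an induced matching $M$ of $24cs$ edges. Let $Q_1,Q_2,Q_3\subseteq V\setminus V(M)$ be disjoint sets of size $\sigma$, each connected in $H$, such that each of their vertices has at most $cs$ $H$-neighbors in $V(M)$. Then $G$ has a $k$-edge induced subgraph.
\end{lem}

\begin{proof}
Adjacency refers to $H$ throughout. It suffices to find, for some $\tau$, a set of $\tau$ vertices spanning $\binom\tau2-k$ edges of $H$. A set \emph{touches} an edge of $M$ if it contains a neighbor of one of its ends.

\medskip\noindent\textit{Case 1: some $Q_i$ leaves at least $\sigma$ edges of $M$ untouched.}
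Let $r:=\binom\sigma2-k\le\sigma-2$. Inside a connected subset of $Q_i$ with $r+1$ vertices, choose a minimal set $Q$ with $e_H(Q)\ge r$. If equality holds, let $Q':=Q$. Otherwise obtain $Q'$ by deleting a vertex of minimum degree $\delta$ from $H[Q]$. Put $r':=r-e_H(Q')$.

We check that $|Q'|+2r'\le\sigma$. This is clear if $Q'=Q$. Otherwise $1\le r'\le\delta-1$. If $\delta=2$, then $|Q'|+2r'\le r+2\le\sigma$. If $\delta\ge3$, then $\delta|Q|\le2(r+\delta)$ and $\delta<|Q|$ give $|Q|\le2\sigma/3+2$ and $\delta=O(\sqrt\sigma)$, which suffices. Now add $r'$ untouched edges to $Q'$, and fill up to $\sigma$ vertices with single ends of further untouched edges.

\medskip\noindent\textit{Case 2: every $Q_i$ touches all but fewer than $\sigma$ edges of $M$.}
Call an edge of $M$ \emph{heavy} for a set $P$ if one of its ends has at least two neighbors in $P$. All but at most $3\sigma$ edges are heavy for $Q_1\cup Q_2\cup Q_3$. Let $P$ be a minimal subset of this union with at least $|M|/2$ heavy edges. It has at most $|M|/2+cs$ heavy edges. Call the other edges \emph{light}. There are at least $|M|/3$ of them.

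Weight each vertex of $P$ by its number of neighbors on light edges. Each weight is at most $|M|/24$, and the total is at most $2|M|$. Split $P$ greedily into parts, closing a part when it has $\lfloor s/40\rfloor$ vertices or weight at least $|M|/24$. This gives at most $300$ parts, each of weight at most $|M|/12$. Every heavy edge is heavy for a union of at most two parts. So one such union $P'$ has at least $|M|/(2\cdot300^2)\ge s$ heavy edges. It has at most $s/20$ vertices and leaves at least $|M|/3-|M|/6\ge2s$ edges untouched.

Let $\tau$ be least with $r:=\binom\tau2-k-e_H(P')\ge0$. Then $\sigma\le\tau\le2s$ and $r\le\tau-2$. We need $r$ more edges. From distinct edges that are heavy for $P'$, add ends with at least two neighbors in $P'$, until the next one would overshoot. At most $r/2<s$ vertices are added, and fewer than $|P'|$ edges are then missing. Supply these by untouched edges of $M$. So far we have used at most $s/20+\tau/2+s/10\le\tau$ vertices. Fill up to $\tau$ with single ends of further untouched edges.
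\end{proof}

\section{Rich negative instances}\label{sec:rich}

\begin{defn}[\bf rich graph, critical graph]\label{def:rich}
A graph $G$ is \emph{$h$-rich} if for every set $Z$ of at most $h$ vertices, $G-Z$ has at least $s/\ell$ vertices no two of which are twins in $G-Z$. For a constant $C$, the graph $G$ is \emph{$C$-critical} if it avoids $k$, is $2s$-rich, has no isolated vertex, and satisfies $k+k/\ell^4\le m\le Ck$.
\end{defn}

A graph with an $h$-rich induced subgraph is itself $h$-rich.

\begin{lem}\label{lem:exists}
Let $G$ be $C$-critical. Let $F\subseteq V$ have at most $s$ vertices, and suppose that all other vertices have degree at most $s\ell^8$. Then for every integer $d$ with $s/\ell^{51}\le d\le s/\ell^2$ there is a $d$-absorber over $F$ of size at most $60d\ell$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{lem:twins} gives a set $Y$ of size $o(s)$ satisfying (ii). Let $W:=V\setminus(F\cup Y)$, and let $I$ be the set of vertices of $W$ with degree at most $d/2$ in $G$. These are pairwise twins in $G[W]$, so each vertex of $W\setminus I$ is adjacent to all or none of $I$. The set $X:=V\setminus(F\cup I)$ has size at most $|Y|+4m/d\le D:=s\ell^{52}$.

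By richness and (ii), $W\setminus I$ contains at least $s/\ell-1$ vertices with $\partial_F>d$ for every pair. Classify them by their adjacency to $I$ and by $\lfloor2|N(v)\cap F|/d\rfloor$. There are $O(\ell^{51})$ classes, so one has at least $s/\ell^{53}$ vertices. Any two vertices $u,v$ of this class satisfy $|(N(u)\triangle N(v))\cap X|>d/2$. This is (D1) for a sufficiently large constant $a$.

Let $g:=f_{F,V\setminus F}$. We have $p^2m\le g(p\one)\le e(F)+pm$ and $e(F)\le0.6k$. So $g(p\one)=k$ for some $p\in[0.4/C,1-\ell^{-5}]$. Keep the coordinates in $X$ at $p$, set those in $I$ to $0$, and then raise them to $1$ one at a time. The value of $g$ goes from at most $k$ to at least $k$ in steps of at most $d$. Hence $f_{F\cup I',X}$ satisfies (D2) for some $I'\subseteq I$. By Proposition~\ref{prop:diverse}, $G$ does not avoid $k$, a contradiction.
\end{proof}

For $0<\eps\le1$ let
\[
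c(\eps):=200\cdot(200/\eps)^{10},\qquad\text{and put}\qquad c_0:=10+17c(1/4).
\]
It is essential below that these constants do not depend on $C$.

\begin{prop}[\bf critical graphs are almost cliques]\label{prop:structure}
Fix $C$ and $\eps$. Every $C$-critical graph has a vertex set $K$ such that:
\begin{itemize}
\item[(K1)] $|V\setminus K|\le c_0s$.
\item[(K2)] Every vertex of $K$ has at most $s$ non-neighbors in $K$.
\item[(K3)] If $X\subseteq K$ has even size at least $c(\eps)s$, then at most $|X|/10$ of its vertices have more than $\eps|X|/s$ non-neighbors in $X$.
\end{itemize}
\end{prop}

\begin{proof}
If $n\le c_0s$, take $K=\emptyset$. So let $n>c_0s$, and put
\[
d_1:=\lfloor s/\ell^7\rfloor,\quad\delta:=\lfloor s/\ell^8\rfloor,\quad d_2:=\lfloor s/\ell^{50}\rfloor,\quad d_3:=\lfloor s/\ell^{200}\rfloor,\quad D:=s\ell^8 .
\]
We use three absorbers in turn. The symbols $Y$, $V'$, $f$ always refer to the latest one.

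Call a vertex \emph{low} if its degree is at most $d_1$, and \emph{high} otherwise. Let $I$ be the set of low vertices without a low neighbor. Let $P$ be a minimal set of high vertices such that every vertex of $I$ has a neighbor in $P$.

\claim1 There are at most $9s+17|P|$ low vertices.

\begin{cproof}
Give each low vertex $u$ a neighbor $\varphi(u)$, which lies in $P$ if $u\in I$ and is low otherwise. Let $F$ consist of the $\lfloor s/2\rfloor$ vertices of largest degree and the $\lfloor s/2\rfloor$ vertices with the most preimages under $\varphi$. Outside $F$ all degrees are $O(s)$, hence at most $s\ell$. Take a $d_1$-absorber $Y$ over $F$ from Lemma~\ref{lem:exists}. It meets at most $60d_1\ell\cdot s\ell<k/\ell^4$ edges. So $V'$ is abundant, while $\emptyset$ is deficient.

Let $S$ be a minimal abundant set. By (A) it has no low vertex. Let $v$ have minimum degree $j$ in $G[S]$. Then $\binom j2\le e(S\setminus\{v\})<k$, and so $f(S)-f(S\setminus\{v\})\le j+|F\cup Y|\le3s$. By (A), the set $S\setminus\{v\}$ stays deficient when all low vertices of $V'$ are added. Hence these vertices add fewer than $3s$ edges.

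If $u\in V'$ is low, and $\varphi(u)$ lies in $F$ or is a low vertex outside $Y$, then $\{u,\varphi(u)\}$ is one of the added edges. So at most $6s+|F\cup Y|\le8s$ low vertices have such an image. In particular $|\varphi^{-1}(F)|\le8s$, and by the choice of $F$ every vertex outside $F$ has at most $17$ preimages. All remaining low vertices are mapped into $(Y\cup P)\setminus F$, and $17|Y|\le s$.
\end{cproof}

There are $O(s\ell^7)$ high vertices, so Claim~1 gives $n\le D$. From now on Lemma~\ref{lem:exists} therefore applies with $F=\emptyset$. As $n>c_0s$, Claim~1 also shows that at least $2s$ vertices are high.

Take a $d_2$-absorber $Y$ over $\emptyset$ with $|Y|\le s/\ell^{48}$. For $u\in V'$ let $B(u):=\{u'\in V'\mid\partial(u,u')\le d_3\}$. Call $u$ \emph{popular} if $|B(u)|\ge\ell^{120}$. Proposition~\ref{prop:diverse}, with $X=V$ and $p=\sqrt{k/m}$, shows that no $d_3$ vertices have $\partial>d_3$ for every pair. Take a maximal family of unpopular vertices with $\partial>d_3$ for every pair. Its sets $B(u)$ cover all unpopular vertices, so there are at most $d_3\ell^{120}$ of these. Let $K_0$ be the set of popular high vertices of $V'$. It contains all but at most $2s/\ell^{48}$ high vertices, and thus $|K_0|\ge s$.

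\claim2 $\partial(u,v)\le\delta$ for all $u,v\in K_0$.

\begin{cproof}
Suppose not. By symmetry we may assume that $T:=(N(u)\setminus N(v))\cap V'$ has at least $\delta/3$ vertices. We look for a set $S$ with $f(S)$ close to $k$ at which trading $j$ vertices of $B(v)$ for $i$ vertices of $B(u)$ gains about $d_2/2$ edges.

The degrees $a_u,a_v$ of $u,v$ in $G[V']$ lie in $[d_1/2,D]$. Let $i:=\ell^{22}$, and choose an integer $j$ with $D\le ia_u-ja_v\le2D$. Then $j\ge1$ and $i+j\le\ell^{38}$. Put $\psi(x):=i\nabla_uf(x)-j\nabla_vf(x)$.

For $0\le t\le\ell^{-5}$, the function $\rho\mapsto f(\rho(\one-t\one_T))$ is strictly increasing. At $\rho=1/\ell$ it is at most $e(Y)+m/\ell<k$. At $\rho=1-\ell^{-5}$ it is at least $(1-\ell^{-5})^4(m-|Y|D)>k$. So it equals $k$ at a unique intermediate point $\rho(t)$, which is continuous in $t$. For $x(t):=\rho(t)(\one-t\one_T)$ we have
\[
\big|\psi(x(t))-\rho(t)(ia_u-ja_v-it|T|)\big|\le(i+j)|Y|\le s .
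\]
Hence $\psi(x(0))>d_2$. Since $i\ell^{-5}|T|\ge4D$, also $\psi(x(\ell^{-5}))<0$. So some $x=x(t)$ satisfies $f(x)=k$ and $\psi(x)=d_2/2$. Its coordinates lie in $[\ell^{-2},1-\ell^{-5}]$.

Apply Lemma~\ref{lem:round} with $X_0=\emptyset$ and the indicator vectors of $N(u)\cap V'$, $N(v)\cap V'$, $B(u)$ and $B(v)$. We get $S\subseteq V'$ with $|f(S)-k|\le112D$ and $|\psi(S)-d_2/2|\le16\ell^{38}$. The sets $B(u)$ and $B(v)$ are disjoint, and each has more than $\ell^{97}$ vertices both inside and outside $S$.

If $S$ is deficient, perform $\ell^{59}$ moves, each adding $i$ vertices of $B(u)$ and removing $j$ vertices of $B(v)$. At most $\ell^{97}$ vertices are involved. So the gain of each move differs from $\psi(S)$ by at most $\ell^{38}(d_3+\ell^{97})$, and therefore lies in $[d_2/4,d_2]$. As $\ell^{59}d_2/4>112D$, we reach an abundant set, contrary to (A). If $S$ is abundant, the reverse moves give the same contradiction.
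\end{cproof}

\claim3 Every vertex of $K_0$ is adjacent to all but at most $3\delta$ vertices of $K_0$.

\begin{cproof}
Let $u\in K_0$ and $\emptyset\ne Z\subseteq N(u)$. By Claim~2, each vertex of $K_0$ is adjacent to all but at most $\delta$ vertices of $Z$. So some $z\in Z$ is adjacent to all but at most $\delta|K_0|/|Z|$ vertices of $K_0$.

First let $Z$ be $N(u)$ without the high vertices outside $K_0$. Then $|Z|\ge d_1/2\ge2\delta$, so $z$ has at least $|K_0|/2>d_1$ neighbors in $K_0$. Thus $z$ is high, and hence in $K_0$. Repeat the argument with $z$ in place of $u$ and with $Z=N(z)\cap K_0$. This gives a vertex of $K_0$ adjacent to all but at most $2\delta$ vertices of $K_0$. Now use Claim~2 once more.
\end{cproof}

Take a $\delta$-absorber $Y$ over $\emptyset$ of size $o(s)$, and let $K:=K_0\setminus Y$. Then (K2) holds. The set $K$ does not depend on $\eps$.

\claim4 $K$ satisfies (K3) for every fixed $\eps$.

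\begin{cproof}
Suppose that $X$ violates (K3). In particular $|K|\ge10s$. By Claim~2 and (A), whether $S\subseteq K$ is deficient depends only on $|S|$. Let $\kappa$ be the largest size of a deficient subset of $K$. By Claim~3, $f(S)=|S|^2/2+o(s^2)$ for $|S|\le2s$, so $\kappa=(\sqrt2+o(1))s$. Adding a vertex to a set of size $\kappa$ raises $f$ by at most $2s$. Hence
\begin{equation}\label{eq:slice}
k-2s\le f(S)<k\qquad\text{for all $S\subseteq K$ with $|S|=\kappa$.}
\end{equation}

Split $X$ into pairs uniformly at random, and let $u'$ denote the partner of $u$. A non-edge $\{u,v\}\subseteq X$ is \emph{clean} if $u'\ne v$ and $\{u,v'\}$, $\{u',v\}$, $\{u',v'\}$ are all edges. By Claim~3 each non-edge is clean with probability $1-o(1)$. By Markov's inequality, for each vertex at least half of its non-edges are clean with probability $1-o(1)$. So we can fix a pairing in which at least $|X|/12$ vertices lie in at least $h:=\lceil\eps|X|/(2s)\rceil\ge10$ clean non-edges each. Represent a pair $\{u,u'\}$ by $b=\one_{\{u\}}-\one_{\{u'\}}$. A clean non-edge between two pairs $b,b'$ gives $b^TAb'=\pm1$, and the clean non-edges at one vertex lead to distinct pairs. So at least $|X|/24$ pairs $b$ are \emph{active}, meaning that $b^TAb'=\pm1$ for at least $h$ other pairs $b'$.

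Let $\rho:=s/(10|X|)$, so that $\eps/20\le h\rho\le\eps/10$. Choose independent $\xi_b\in\{0,\pm1\}$, where $1$ and $-1$ each have probability $\rho$, and let $z:=\sum_b\xi_bb$. Call $b$ \emph{successful} if $\xi_b=0$ and $b^TAz\ge10$. For an active $b$, consider $h$ terms $\xi_{b'}b^TAb'$ with $b^TAb'=\pm1$. The probability that ten of them are $1$ and the rest are $0$ is
\[
\binom h{10}\rho^{10}(1-2\rho)^{h-10}\ge\tfrac12(\eps/200)^{10}.
\]
Independently, the terms of the other pairs $b'\ne b$ have a nonnegative sum with probability at least $1/2$, and $\xi_b=0$ with probability at least $1/2$. So $b$ is successful with probability at least $(\eps/200)^{10}/8=25/c(\eps)$. The expected number of nonzero $\xi_b$ is $s/10$, so there are at most $s/2$ of them with probability $1-o(1)$. Hence some outcome has at most $s/2$ nonzero $\xi_b$ and at least $(25/c(\eps)-o(1))|X|/24\ge s/2$ successful pairs.

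Let $z'$ be the sum of $\lfloor s/2\rfloor$ successful pairs. Let $y$ be $1/2$ on the at most $s$ pairs occurring in $z$ or $z'$. Let $y$ be $1$ on enough other vertices of $K$ to make its sum $\kappa$, and $0$ elsewhere. The four vectors $y\pm z/2\pm z'/2$ are subsets of $K$ of size $\kappa$. By~\eqref{eq:taylor},
\[
\sum_{\alpha,\alpha'\in\{\pm1\}}\alpha\alpha'f(y+\alpha z/2+\alpha'z'/2)=z^TAz'\ge10\lfloor s/2\rfloor .
\]
By~\eqref{eq:slice} the left side is at most $4s$, a contradiction.
\end{cproof}

It remains to prove (K1). Suppose that $P\cap K$ has a subset $X$ of size $c(1/4)s$. By Claim~4 with $\eps=1/4$, the greedy algorithm finds a clique in $X$ of size at least $0.9|X|/(|X|/(4s)+1)\ge\sigma$. By the minimality of $P$, every $u\in P$ has a \emph{private} neighbor in $I$, adjacent to no other vertex of $P$. The set $I$ is independent. So $\sigma-1$ vertices of the clique, together with private neighbors of $k-\binom{\sigma-1}2\le\sigma-1$ of them, induce exactly $k$ edges. (This is a special case of the clique matching argument of~\cite{linche}.) As $G$ avoids $k$, we conclude that $|P\cap K|<c(1/4)s$. Only $o(s)$ high vertices lie outside $K$, so Claim~1 gives $|V\setminus K|\le9s+17c(1/4)s+o(s)\le c_0s$.
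\end{proof}

\section{Easy instances by dynamic programming}\label{sec:dp}

A \emph{cut} of an ordered graph splits its vertices into an initial and a final segment. Its \emph{rank} is the rank over $\mathbb Q$ of the adjacency matrix between the two segments.

\begin{defn}[\bf simplifying set]\label{def:simple}
Let $G$ be a graph with an ordering of its vertices. A set $Z\subseteq V$ is \emph{simplifying} if
\begin{itemize}
\item[(Z1)] either every cut of $G-Z$ has rank less than $2\lceil s/\ell\rceil$,
\item[(Z2)] or every component of the complement of $G-Z$ has fewer than $\sigma$ vertices.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:dp}
Given an ordered graph $G$ and a simplifying set $Z$, we can decide in time $2^{O(|Z|+s)}\cdot n^{O(1)}$ whether $G$ avoids $k$.
\end{prop}

\begin{proof}
We use the familiar dynamic programming over neighborhoods across cuts, as in~\cite{btv}. List the vertices as $v_1,\dots,v_n$, starting with $Z$. In case (Z1) the rest follow in the given order, and in case (Z2) component by component. The \emph{profile} of $S\subseteq\{v_1,\dots,v_i\}$ is the vector $(|N(v_j)\cap S|)_{j>i}$. For $i=0,\dots,n$ we compute all triples $(|S|,e(S),\text{profile of }S)$ with $|S|\le2k$. The triples for $i+1$ are determined by those for $i$. The triples for $n$ give the answer, since a solution without isolated vertices has at most $2k$ vertices.

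It remains to count the profiles for a fixed $i$. For $i\le|Z|$ there are at most $2^{|Z|}$. Otherwise fix $S\cap Z$. In case (Z1), the contribution of $S\setminus Z$ lies in a fixed space of dimension less than $2\lceil s/\ell\rceil$. It is therefore determined by that many fixed coordinates, each in $\{0,\dots,2k\}$, which leaves $2^{O(s)}$ possibilities. In case (Z2), the profile is determined by $|S|$ and the intersection of $S$ with the component of $v_i$. This again leaves $2^{O(s)}$ possibilities.
\end{proof}

\begin{prop}\label{prop:surplus}
If $G$ has no isolated vertex and $k<m<k+k/\ell^4$, then we can decide in time $2^{O(s)}$ whether $G$ avoids $k$.
\end{prop}

\begin{proof}
Here $n\le4k$. Let $t:=m-k$. We look for a set $T$ that meets exactly $t$ edges. Let $d$ be the largest power of two not exceeding $t\ell/s$, or $d:=0$ if $t\ell<s$. Then $d\le s/\ell^3$ and $\gamma(d)\le120t^2\ell^3/s^2\le t$. Compute a maximal matching among the vertices of degree at most $d$. If it has at least $6s$ edges, the answer is given by Lemma~\ref{lem:matching}.

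Otherwise let $I$ be the independent set of unmatched vertices of degree at most $d$. The degrees in $T$ sum to at most $2t$, and $d+1>t\ell/(2s)$. So $T$ has at most $4s/\ell$ vertices of degree above $d$. Hence there are at most $(n+1)^{4s/\ell}2^{12s}=2^{O(s)}$ candidates for $T\setminus I$. Once a candidate is deleted, the vertices of $I$ meet disjoint sets of edges. What remains is a subset sum problem with numbers at most $m$, which takes polynomial time.
\end{proof}

\section{The algorithm}\label{sec:alg}

We fix the absolute constants
\[
c_1:=c_0+1,\qquad\eps:=1/(120c_1),\qquad c_2:=c_0+c(\eps).
\]

\begin{lem}\label{lem:main}
There is an algorithm with running time $2^{O(s)}\cdot n^{O(1)}$ that, given an ordered graph $G$ without isolated vertices and with $m\ge k+k/\ell^4$,
\begin{itemize}
\item[(S1)] either correctly reports that $G$ has a $k$-edge induced subgraph,
\item[(S2)] or outputs a simplifying set of size $O(s)$.
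\end{itemize}
\end{lem}

\begin{proof}
Let $H$ be the complement of $G$, and let $r:=2\lceil s/\ell\rceil$. The algorithm stops at its first output.
\begin{enumerate}
\item Start with $U=\emptyset$ and repeat the following $\lceil2c_2s/r\rceil$ times. If all cuts of $G-U$ have rank less than $r$, output $U$. Otherwise find a nonsingular $r\times r$ submatrix in some cut, and add the \emph{block} of its $2r$ vertices to $U$.
\item Search exhaustively for an induced matching $M$ of $24c_1s$ edges in $H[U]$. If there is none, report yes.
\item Let $B$ be the set of vertices with more than $c_1s$ $H$-neighbors in $V(M)$. If $|B|>c_0s$, report yes.
\item Greedily remove connected sets of $\sigma$ vertices from $H-(B\cup V(M))$. If three are found, report yes. Otherwise output the union of $B$, $V(M)$ and the removed sets.
\end{enumerate}
As $|U|=O(s)$, Step~2 takes time $2^{O(s)}$. The other steps take polynomial time. The sets output in Steps~1 and~4 have size $O(s)$ and satisfy (Z1) and (Z2), respectively. A positive report in Step~4 is correct by Lemma~\ref{lem:connected}. It remains to show that Steps~2 and~3 do not report yes if $G$ avoids $k$. So assume that $G$ avoids $k$ and that Step~2 is reached.

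The graph $G[U]$ is $c_2s$-rich. Indeed, if at most $c_2s$ vertices are deleted, then some block loses at most $r/2$. The rest of its matrix has rank at least $r/2\ge s/\ell$, and hence has that many distinct rows.

\claim1 There is an absolute constant $C$ such that for every set $B'$ of at most $c_0s+1$ vertices, some $W\supseteq U\cup B'$ induces a $C$-critical graph.

\begin{cproof}
Start with $U\cup B'$ and one neighbor of each of its vertices. This set $W$ has $O(s)$ vertices and $O(k)$ edges. While $e(W)<k+k/\ell^4$, add the ends of an edge not inside $W$. The graph $G[W]$ never has an isolated vertex. So $|W|\le4k$ before each addition, and the last addition brings $O(k)$ edges.
\end{cproof}

For Step~2, apply Claim~1 with $B'=\emptyset$, and take $K\subseteq W$ from Proposition~\ref{prop:structure}. Let $X$ be the set of ends of a maximal matching in $H[U\cap K]$. Deleting $X$ and $U\setminus K$ from $G[U]$ leaves a clique. So richness and (K1) give $|X|\ge c(\eps)s$. By (K3), at least $0.4|X|$ matching edges have both ends of degree at most $\eps|X|/s$ in $H[X]$. Choosing greedily among them gives an induced matching of $H[U]$ with at least
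\[
\frac{0.4|X|}{2\eps|X|/s}=24c_1s
\]
edges. Hence Step~2 finds a matching $M$.

For Step~3, suppose that $|B|>c_0s$. Apply Claim~1 to a set $B'\subseteq B$ of size $c_0s+1$, and again take $K\subseteq W$ from Proposition~\ref{prop:structure}. By (K1) some $v\in B'$ lies in $K$. By (K1) and (K2), $v$ has at most $c_0s+s=c_1s$ $H$-neighbors in $W\supseteq V(M)$. This contradicts $v\in B$.
\end{proof}

\begin{theo}\label{theo:main}
\pEIS\ can be decided deterministically in time $2^{O(\sqrt k)}\cdot n^{O(1)}$. A $k$-edge induced subgraph, if one exists, can be found within the same bound.
\end{theo}

\begin{proof}
The preceding results are used only with absolute constants, so they hold for all $k$ above an absolute constant $k_0$. For $k\le k_0$, try all sets of at most $2k$ vertices, or run the algorithm of~\cite{linche}. Let $k>k_0$, and delete all isolated vertices. The case $m\le k$ is trivial. If $k<m<k+k/\ell^4$, use Proposition~\ref{prop:surplus}. Otherwise order the vertices arbitrarily and apply Lemma~\ref{lem:main}, followed in case (S2) by Proposition~\ref{prop:dp}.

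To find a solution, delete vertices one at a time as long as the answer stays positive. The final graph has exactly $k$ edges.
\end{proof}

\section{A lower bound}\label{sec:lower}

Lin and Chen~\cite{linche} note that the problem is NP-hard by a reduction from the clique problem. Starting from sparse instances keeps the parameter quadratic.

\begin{theo}\label{theo:lower}
There is a polynomial time reduction from \textsc{3-Sat} to \pEIS\ that maps formulas with $\mu$ clauses to instances with $k=O(\mu^2)$. Hence, if \pEIS\ is decidable in time $2^{O(k^{1/2-\eps})}\cdot n^{O(1)}$ for some $0<\eps<1/2$, then \textsc{3-Sat} is decidable in time $2^{O(\mu^{1-2\eps})}$.
\end{theo}

\begin{proof}
We begin with the textbook construction~\cite{garjoh}. Take an edge between the two literals of each variable, and a clique on the literal occurrences of each clause. Join each occurrence to the opposite literal. The resulting graph has $q=O(\mu)$ edges. Let $a=O(\mu)$ be the number of variables plus the number of clauses. The graph has an independent set of size $a$ if and only if the formula is satisfiable.

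Add $q$ isolated vertices, let $G$ be the complement of the result, and put $k:=\binom{a+q}2$. A set of fewer than $a+q$ vertices induces fewer than $k$ edges in $G$. A set of more than $a+q$ vertices induces at least $k+(a+q)-q>k$ edges. So the $k$-edge induced subgraphs of $G$ are its cliques of size $a+q$, and these exist if and only if the formula is satisfiable.
\end{proof}

\begin{rem}\label{rem:eth}
Under the Exponential Time Hypothesis, this reduction would exclude time $2^{o(\sqrt k)}\cdot n^{O(1)}$. We do not draw that conclusion, since a refutation of the hypothesis has been announced~\cite{eth}. The new running time for \textsc{3-Sat}, as quoted in~\cite{firsor}, is $2^{O(\mu/\sqrt{\log\mu})}$, which is still far from $2^{O(\mu^{1-\eps})}$. Solving \pEIS\ in time $2^{o(\sqrt{k/\log k})}\cdot n^{O(1)}$ would improve on it. We leave open whether the remaining factor $\sqrt{\log k}$ in the exponent can be gained.
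\end{rem}

\end{document}
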